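\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Absence of resonances in Ising models with a boundary perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many results on the long-time behaviour of quantum spin systems assume the no-resonance conditions, which say that two different collections of $k$ energy levels never have the same sum. These conditions are expected to hold for every $k$ in a generic interacting local Hamiltonian. We prove this for systems of qubits of every size. The result holds already for the mixed-field Ising chain with uniform couplings and one extra field at an end, where we show that the Galois group of the characteristic polynomial is the full symmetric group. It extends to Ising models on arbitrary connected graphs. As a consequence, we obtain explicit time-independent nearest-neighbour Hamiltonians whose evolution has exponential circuit complexity at all but a doubly exponentially small fraction of times.
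\end{abstract}

\section{Introduction and preliminary definitions}

A closed system of $m$ qubits is described by a Hermitian matrix $H$ of order $N=2^m$, its Hamiltonian, and evolves by the unitary matrices
\[
U(t)=\exp(itH).
\]
By Kronecker's theorem, the behaviour of $U(t)$ over long times is governed by the integer relations among the eigenvalues of $H$.

\begin{definition}
Let $H$ be a Hermitian matrix with eigenvalues $\lambda_1,\dots,\lambda_N$, listed with multiplicity.
\begin{enumerate}[(i)]
\item A \emph{resonance} of $H$ is a non-zero integer vector $\ell$ such that
\[
\sum_j \ell_j\lambda_j=0 \qquad\text{and}\qquad \sum_j \ell_j=0.
\]
Its \emph{order} is the sum of its positive entries.
\item The matrix $H$ satisfies the \emph{$k$-th no-resonance condition} if it has no resonance of order at most $k$. It is \emph{non-resonant} if it has no resonance at all.
\end{enumerate}
\end{definition}

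The first condition says that the eigenvalues are distinct, and the second that their differences are distinct. The second goes back to von Neumann's quantum ergodic theorem \cite{vN}, and is the hypothesis of the equilibration theorems in \cite{Reimann,LPSW}. The higher conditions are assumed in work on temporal fluctuations and recurrence \cite{Srednicki,RPA}, on unitary designs \cite{KIS} and on Hilbert-space ergodicity \cite{Mark}. Non-resonance also underlies the usual argument that the circuit complexity of $U(t)$ eventually becomes exponential \cite{BS,Susskind}.

It is widely expected that a generic interacting local Hamiltonian is non-resonant. The difficulty is that locality leaves only a few parameters to control $2^m$ eigenvalues. Keating, Linden and Wells \cite{KLW} prove the first condition for generic translation-invariant rings of odd prime length; see Huang and Harrow \cite{HH} for further results on translation-invariant systems. Huang \cite{Huang} proves the second condition for almost all geometrically local Hamiltonians, with the local terms chosen independently. Number theory gives precise information for some free-fermion chains \cite{ST,RB}, but the many-body spectra of such chains have resonances of order two. We know of no earlier proof of all the conditions for local Hamiltonians of arbitrary size.

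Write $X_j,Y_j,Z_j$ for the Pauli matrices acting on qubit $j$, so that $X_jY_j=iZ_j$. In this paper we study the chain
\begin{equation}\label{eq:chain}
H_n(g,h,\beta)=\sum_{j=1}^{n-1}Z_jZ_{j+1}+g\sum_{j=1}^nX_j+h\sum_{j=1}^nZ_j+\beta Z_1 .
\end{equation}
For $\beta=0$ this is the \emph{mixed-field Ising chain}, a standard model of quantum chaos \cite{KH}, which is known to have no non-trivial local conserved quantities \cite{Chiba}. The last term breaks the reflection symmetry. Although there are only three parameters, we prove the following.

\begin{theorem}\label{main:chain}
Let $g,h,\beta$ be real numbers which are algebraically independent over $\Q$. Then for every $n\ge1$, the characteristic polynomial of $H_n(g,h,\beta)$ has Galois group $S_{2^n}$ over $\Q(g,h,\beta)$, and $H_n(g,h,\beta)$ is non-resonant.
\end{theorem}

The boundary term cannot be dropped: when $\beta=0$ and $n\ge3$ is odd, there is always a resonance.

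More generally, let $G$ be a graph with vertex set $V$, and put a qubit at each vertex $(v,j)$ of the Cartesian product of $G$ with the path on $n$ vertices. We call $\{v\}\times\{1,\dots,n\}$ the \emph{row} of $v$. Let $H_n^{(v)}$ denote the chain \eqref{eq:chain} acting on this row, and set
\begin{equation}\label{eq:product}
H_{G,n}=\sum_{v\in V}H_n^{(v)}(g,h,\beta_v)+\kappa\sum_{uv\in E(G)}\sum_{j=1}^nZ_{u,j}Z_{v,j}.
\end{equation}

\begin{theorem}\label{main:graph}
Let $G$ be a connected graph and let $n\ge1$. If the real numbers $g,h,\kappa$ and $\beta_v$ $(v\in V)$ are algebraically independent over $\Q$, then $H_{G,n}$ is non-resonant.
\end{theorem}

It follows that, on any connected graph, almost every nearest-neighbour Hamiltonian on qubits is non-resonant (Corollary \ref{cor:generic}). It also follows that for these Hamiltonians $U(t)$ has circuit complexity $\Omega(2^m/m)$ at most times (Theorem \ref{thm:complexity}).

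Our method comes from the study of pretty good state transfer. Godsil, Guo, Kempton and Lippner \cite{GGKL}, building on Kempton, Lippner and Yau \cite{KLY}, perturb a graph by an edge and loops of transcendental weight. A weight enters each relevant factor of the characteristic polynomial linearly, which makes that factor irreducible, and the field trace then restricts the integer relations among the eigenvalues. See \cite{Ballif} for a recent use of transcendental weights.

Two changes are needed here. First, the trace to the ground field sees only the sum of the $\ell_j$ over each irreducible factor. To see a single $\ell_j$ we take the trace to the field generated by one eigenvalue, and this requires a doubly transitive Galois group. Second, $Z_1$ has full rank, so the linear dependence on the weight is lost. We recover it at $h=0$, where the Jordan--Wigner transformation \cite{LSM,Pfeuty} turns the boundary field into a weighted loop on a path. At a certain imaginary value of $\beta$, all the eigenvalues then coincide in pairs. We show that the parameter $h$ separates one of these coincidences from all the others, and this yields a transposition.

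Section \ref{sec:trace} contains the tools we need from Galois theory. In Section \ref{sec:free} we describe the eigenvalues when $h=0$, and in Section \ref{sec:double} we examine the point where they coincide in pairs. Theorems \ref{main:chain} and \ref{main:graph} are proved in Section \ref{sec:main}. Section \ref{sec:examples} gives examples, and Section \ref{sec:complexity} treats circuit complexity.

\section{Field traces and monodromy}\label{sec:trace}

We begin with our version of the trace argument of \cite{GGKL,KLY}. The statement is well known in the study of linear relations among conjugate algebraic numbers.

\begin{lemma}\label{lem:trace}
Let $H$ be a Hermitian matrix of order $N\ge2$ with distinct eigenvalues, whose characteristic polynomial has coefficients in a field $F\subseteq\R$. If the Galois group of this polynomial over $F$ is doubly transitive, then $H$ is non-resonant.
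\end{lemma}

\begin{proof}
Let $F'$ be the splitting field and let $s=\sum_j\lambda_j\in F$. Fix $k$. The stabilizer of $\lambda_k$ is transitive on the other roots. Hence the trace from $F'$ to $F(\lambda_k)$, divided by the degree of this extension, fixes $\lambda_k$ and sends every other root to $(s-\lambda_k)/(N-1)$. Apply it to a resonance $\ell$. Since $\sum_{j\ne k}\ell_j=-\ell_k$, we obtain
\[
\ell_k\,(N\lambda_k-s)=0 .
\]
By transitivity $\lambda_k\notin F$, so $\ell_k=0$. This holds for all $k$, a contradiction.
\end{proof}

Let $H(p)$ be a matrix whose entries are polynomials in $p\in\C^d$ with rational coefficients. We call $p$ \emph{regular} if $H(p)$ has distinct eigenvalues. Continuing the eigenvalues along loops of regular points gives a permutation group, the \emph{monodromy group}. We use three standard facts; see \cite{Harris} for this way of computing Galois groups.
\begin{enumerate}[(M1)]
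\item The complement of a proper analytic subset of $\C^d$, or of a ball in $\C^d$, is connected.
\item The branches of an algebraic function defined by an irreducible polynomial over $\C$ are analytic continuations of one another.
\item Continuation along a loop is an automorphism of the field generated by the coordinates of $p$ and the eigenvalues. So at any point with algebraically independent coordinates, the Galois group over $\Q(p)$ contains the monodromy group, up to a relabelling of the roots.
\end{enumerate}

The next lemma will supply elements of the monodromy group.

\begin{lemma}\label{lem:split}
Suppose that every eigenvalue $\lambda_a$ of $H(p_0)$ has algebraic multiplicity two, and let $\Pi_a$ be its spectral projection. For $p$ in a small ball $B$ about $p_0$, let $\delta_a(p)$ be the square of the difference of the two eigenvalues near $\lambda_a$.
\begin{enumerate}[(a)]
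\item The function $\delta_a$ is holomorphic, and its differential at $p_0$ is
\[
d\delta_a=4\tr\bigl(\Pi_a\,(H(p_0)-\lambda_aI)\,dH\bigr).
\]
\item Suppose these differentials are all non-zero, and fix an index $b$. Then the monodromy group at any regular point of $B$ contains the permutation which swaps the $a$-th pair whenever $d\delta_a$ is proportional to $d\delta_b$, and fixes all other eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral projection $\Pi(p)$ for the $a$-th pair is a contour integral of the resolvent, so it is holomorphic. With $s_j=\tr(\Pi\,(H-\lambda_aI)^j)$ we have $\delta_a=2s_2-s_1^2$ and $s_1(p_0)=0$. Differentiating $\Pi^2=\Pi$ shows that $\tr(d\Pi\cdot W)=0$ whenever $W$ commutes with $\Pi$. Hence $ds_2=2\tr(\Pi\,(H-\lambda_aI)\,dH)$, and (a) follows.

Let $\mathcal T$ be the set of $a$ with $d\delta_a$ proportional to $d\delta_b$. Choose $y$ in the kernel of $d\delta_b$ with $d\delta_a(y)\neq0$ for all $a\notin\mathcal T$. Then choose $z$ with $d\delta_b(z)\ne0$, so small that $|d\delta_a(z)|<|d\delta_a(y)|$ for all $a\notin\mathcal T$. On the loop $p_0+r(y+e^{i\theta}z)$, $0\le\theta\le2\pi$, we have
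\[
\delta_a=r\bigl(d\delta_a(y)+e^{i\theta}d\delta_a(z)\bigr)+O(r^2).
\]
For small $r>0$ this loop consists of regular points, and the winding number of $\delta_a$ about $0$ is one for $a\in\mathcal T$ and zero otherwise. So the loop induces the stated permutation. By (M1) we may move its base point to any regular point of $B$ along a path in $B$, and this preserves the pairs.
\end{proof}

\section{Eigenvalues of the chain with a boundary field}\label{sec:free}

In this section we consider $L=L(g,\beta)=H_n(g,0,\beta)$, where $g$ and $\beta$ may be complex. The matrices
\[
C_0=X_1\cdots X_n,\qquad C_{2j-1}=-Y_jX_{j+1}\cdots X_n,\qquad C_{2j}=Z_jX_{j+1}\cdots X_n\qquad(1\le j\le n)
\]
are pairwise anticommuting Hermitian involutions, and
\[
iC_0C_1=Z_1,\qquad iC_{2j-1}C_{2j}=X_j,\qquad iC_{2j}C_{2j+1}=Z_jZ_{j+1}.
\]
For a skew-symmetric matrix $K$ indexed by $0,\dots,2n$, put
\[
\rho(K)=i\sum_{j<k}K_{jk}C_jC_k .
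\]
Then $L=\rho(K)$, where from now on $K$ is the tridiagonal skew-symmetric matrix with superdiagonal $(\beta,g,1,g,\dots,1,g)$.

Let $A_n$ be the adjacency matrix of the path on $n$ vertices and let $\phi_n$ be its characteristic polynomial, with $\phi_0=1$. Recall that $\phi_n$ has simple real roots and is coprime to $\phi_{n-1}$. The restriction of $-K^2$ to the odd indices is
\begin{equation}\label{eq:T}
T=(1+g^2)I-gA_n+(\beta^2-1)e_1e_1^T .
\end{equation}
Since $K$ joins only even indices to odd ones, $\det(xI-iK)=x\det(x^2I-T)$. We denote the eigenvalues of $T$ by $\varepsilon_1^2,\dots,\varepsilon_n^2$. For $g\ne0$, equation \eqref{eq:T} expresses $T$ in terms of a path with a loop of weight $(1-\beta^2)/g$ at one end. Thus
\begin{equation}\label{eq:loop}
\varepsilon_k^2=1+g^2-gz_k,\quad\text{where $z_1,\dots,z_n$ are the roots of}\quad g\phi_n(z)+(\beta^2-1)\phi_{n-1}(z).
\end{equation}
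Also $\det((1+g^2)I-gA_j)=1+g^2+\dots+g^{2j}$ by induction on $j$, and so
\begin{equation}\label{eq:det}
\det T=g^{2n}+\beta^2(1+g^2+\dots+g^{2n-2}).
\end{equation}

When $\varepsilon_k^2$ is a simple non-zero eigenvalue of $T$, let $Q_k$ be the spectral projection of $-K^2$ for $\varepsilon_k^2$, and set
\[
S_k=\varepsilon_k^{-1}\rho(KQ_k).
\]
The following is the free-fermion solution of \cite{LSM,Pfeuty}. We include a proof because we need complex parameters.

\begin{lemma}\label{lem:modes}
The matrices $S_k$ which are defined are commuting involutions, and every non-empty product of distinct ones has trace zero. They are Hermitian if $g$ and $\beta$ are real. If all $n$ are defined, then $L=\sum_k\varepsilon_kS_k$. For all complex $g$ and $\beta$, the eigenvalues of $L$, with multiplicity, are
\[
\sum_{k=1}^n\sigma_k\varepsilon_k,\qquad \sigma\in\{\pm1\}^n .
\]
\end{lemma}

\begin{proof}
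The projection $Q_k$ has rank two, and it is symmetric because it is a polynomial in $K^2$. So the bilinear form $x^Ty$ is non-degenerate on its image, and different images are orthogonal. We can therefore choose a basis $x_k,y_k$ of the image, orthonormal for this form, such that $KQ_k=\varepsilon_k(x_ky_k^T-y_kx_k^T)$. Writing $C(x)=\sum_jx_jC_j$, we get $S_k=iC(x_k)C(y_k)$, where all the $C(x_k)$ and $C(y_k)$ are pairwise anticommuting involutions. Hence the $S_k$ are commuting involutions. A product of distinct ones which includes $S_k$ anticommutes with $C(x_k)$, and so has trace zero. For real parameters, $\varepsilon_k^{-1}KQ_k$ is real and $S_k$ is Hermitian.

If all $n$ are defined, then $K=\sum_kKQ_k$ and $L=\sum_k\varepsilon_kS_k$. Each projection $\prod_k\frac12(I+\sigma_kS_k)$ has trace one, which gives the eigenvalues. This case includes all real $g\neq0$ and $\beta$, since $T$ is then a non-singular symmetric tridiagonal matrix with non-zero off-diagonal entries. Both $\det(xI-L)$ and $\prod_\sigma(x-\sum_k\sigma_k\varepsilon_k)$ are polynomials in $x,g,\beta$, so they agree everywhere.
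\end{proof}

For $0<g<1$, we define
\[
\beta_0=\beta_0(g)=\frac{ig^n}{\sqrt{1+g^2+\dots+g^{2n-2}}}.
\]
At $\beta=\beta_0$ the matrix $T$ is still real, so its eigenvalues are simple, and it is singular by \eqref{eq:det}. Deleting its first row and column leaves a positive definite matrix. By interlacing we may therefore take
\begin{equation}\label{eq:order}
0=\varepsilon_1<\varepsilon_2<\dots<\varepsilon_n\qquad\text{at }\beta=\beta_0 .
\end{equation}
Near this point $\varepsilon_1^2$ and $\varepsilon_2,\dots,\varepsilon_n$ are holomorphic. By \eqref{eq:det}, $\varepsilon_1^2$ has a simple zero there as a function of $\beta$.

\begin{lemma}\label{lem:signs}
Fix $0<g<1$. Continuation along loops in the $\beta$-plane acts on $\varepsilon_1,\dots,\varepsilon_n$ by a group of signed permutations which is transitive on the indices and contains all sign changes.
\end{lemma}

\begin{proof}
We argue as in the irreducibility lemma of \cite{GGKL}. The polynomial in \eqref{eq:loop} is
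\[
(g\phi_n-\phi_{n-1})+\beta^2\phi_{n-1}.
\]
Its two coefficients are coprime in $\C[z]$. Their degrees differ by one, so their ratio is not a square in $\C(z)$. Hence the polynomial is irreducible in $\C[z,\beta]$, and (M2) gives transitivity. A small loop about $\beta_0$ changes the sign of $\varepsilon_1$ and fixes the others. Its conjugates change the sign of each single $\varepsilon_k$.
\end{proof}

\section{Perturbation at the double eigenvalues}\label{sec:double}

Throughout this section $0<g<1$ and, unless we say otherwise, $\beta=\beta_0(g)$. Since $\varepsilon_1=0$, the eigenvalues of $L$ coincide in pairs, indexed by the sign vectors $\tau=(\tau_2,\dots,\tau_n)$. We first show that there are usually no further coincidences.

\begin{lemma}\label{lem:distinct}
For all but countably many $g\in(0,1)$, the $2^{n-1}$ numbers $\sum_{k\ge2}\tau_k\varepsilon_k$ are distinct.
\end{lemma}

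\begin{proof}
We may assume $n\ge2$. Let $R=\phi_n/\phi_{n-1}$. The Christoffel--Darboux identity states that
\[
F(w,z):=\sum_{j=0}^{n-1}\phi_j(w)\phi_j(z)=\frac{\phi_n(w)\phi_{n-1}(z)-\phi_{n-1}(w)\phi_n(z)}{w-z},
\]
and it gives $R'(w)=F(w,w)/\phi_{n-1}(w)^2$. Put $w=g+g^{-1}$. In \eqref{eq:loop} we have $z_1=w$, since $\varepsilon_1=0$. So $z_2,\dots,z_n$ are the roots of $F(w,\cdot)$, and
\[
\varepsilon_k=\sqrt g\,\sqrt{w-z_k}.
\]
The $\varepsilon_k$ are real analytic in $g$. It is therefore enough to show that the functions $\sqrt{w-z_k(w)}$, $2\le k\le n$, are linearly independent.

We claim that the roots of $F(w,w)$ are non-real and simple. They are non-real because $F(w,w)\ge1$ on $\R$. With $w=2\cos\theta$ we have $\phi_j(w)=\sin((j+1)\theta)/\sin\theta$, whence
\[
4\sin^3\theta\;F(w,w)=(2n+1)\sin\theta-\sin((2n+1)\theta).
\]
At a multiple root we would have $\sin((2n+1)\theta)=(2n+1)\sin\theta$ and $\cos((2n+1)\theta)=\cos\theta$. Squaring and adding gives $\sin\theta=0$, so the root would be real. This proves the claim.

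Let $c$ be a root of $F(w,w)$. Then $\phi_{n-1}(c)\ne0$, and by the claim $R(w)-R(c)=\xi(w)^2$ for a local coordinate $\xi$ at $c$. Likewise, at any point $c'$ with $R(c')=R(c)$, the function $R-R(c)$ equals $\zeta$ or $\zeta^2$ for a local coordinate $\zeta$. For $w$ near $c$, the solutions of $R(z)=R(w)$ near $c'$ are given by $\zeta(z)=\xi(w)^2$ or by $\zeta(z)=\pm\xi(w)$. So all roots of $F(w,\cdot)$ are holomorphic in $w$ near $c$. Exactly one of them, say $z^*$, tends to $c$; it satisfies $\xi(z^*)=-\xi(w)$, so $w-z^*$ has a simple zero at $c$. A small loop about $c$ thus changes the sign of $\sqrt{w-z^*}$ and fixes the other $n-2$ square roots.

Now suppose that $\sum_j\ell_j\sqrt{w-z_j}=0$ identically, and fix $k$. Let $F_1$ be the irreducible factor of $F$ in $\C[w,z]$ which has $z_k(w)$ as a root. The homogeneous part of $F$ of highest degree is $(wz)^{n-1}$, so that of $F_1$ is a non-constant monomial. Hence $F_1(w,w)$ has a root $c$. The leading coefficient of $F_1$ in $z$ divides $\phi_{n-1}(w)$ and does not vanish at $c$. So some root of $F_1(w,\cdot)$ tends to $c$ as $w\to c$, and it must be $z^*$. By (M2), we can continue the relation to a neighbourhood of $c$ in such a way that $z_k$ becomes $z^*$. Going round $c$ and subtracting gives $\ell_k=0$.
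\end{proof}

We set
\[
\Pi_\tau=\prod_{k\ge2}\frac{I+\tau_kS_k}2,\qquad D=L-\sum_{k\ge2}\varepsilon_kS_k,\qquad M=\sum_{j=1}^nZ_j .
\]
By Lemma \ref{lem:modes}, the $\Pi_\tau$ are projections of rank two which sum to $I$. For $\beta\ne\beta_0$ close to $\beta_0$, the same formula gives $D=\varepsilon_1S_1$. By continuity, at $\beta_0$ we have
\begin{equation}\label{eq:D}
D\Pi_\tau=\Pi_\tau D,\qquad D^2=0,\qquad \tr(\Pi_\tau D)=0.
\end{equation}
We write $\one$ for a sign vector whose entries are all $+1$. The next lemma singles out the pair with this index. Here, and in the next section, limits are taken as $g\to0$ with the size of the system fixed.

\begin{lemma}\label{lem:limit}
As $g\to0$,
\begin{enumerate}[(a)]
\item $\beta_0^{-1}\tr(\Pi_\one DZ_j)=2+o(1)$ for each $j$;
\item $\operatorname{Re}\,\beta_0^{-1}\tr(\Pi_\tau DM)\le 2(n-2)+o(1)$ for each $\tau\ne\one$.
\end{enumerate}
\end{lemma}

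\begin{proof}
We compare with the Hermitian matrix $L(g,0)$. A superscript $0$ will mark quantities evaluated at $(g,0)$, where $0<\varepsilon_1^0<\dots<\varepsilon_n^0$. As $g\to0$, the matrix $T^0$ tends to $\operatorname{diag}(0,1,\dots,1)$. Hence $\varepsilon_k^0\to1$ for $k\ge2$, and by \eqref{eq:det}
\[
\|D^0\|=\varepsilon_1^0=(1+o(1))g^n=(1+o(1))|\beta_0| .
\]

We first show that $\Pi_\tau=\Pi_\tau^0+o(1)$. This is trivial for $n=1$, so let $n\geq2$. When $\beta=0$, the roots $z_2,\dots,z_n$ in \eqref{eq:loop} tend to the distinct roots of $\phi_{n-1}$. So each eigenvalue $\pm\varepsilon_k^0$ $(k\ge2)$ of the Hermitian matrix $iK^0$ is at distance $\Omega(g)$ from all the others. Since $\|K-K^0\|=|\beta_0|=o(g)$, the resolvent formula gives $\varepsilon_k=\varepsilon_k^0+o(g)$ and $Q_k=Q_k^0+o(1)$. Hence $S_k=S_k^0+o(1)$, as required.

Next we estimate $D$. For $(g,\beta)$ near $(0,0)$, let $Q$ be the spectral projection of $K$ for its eigenvalues of modulus less than $1/2$. The matrix $\rho(QKQ)$ is holomorphic near $(0,0)$, and its values at $(g,\beta_0)$ and $(g,0)$ are $D$ and $D^0$. At $(0,0)$, the matrix $Q$ projects onto the coordinates $0,1,2n$, and $KQ=QK=0$. So the derivative of $\rho(QKQ)$ with respect to $\beta$ at this point is $iC_0C_1=Z_1$. Therefore
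\[
D=D^0+\beta_0\,(Z_1+o(1)).
\]
In particular $\beta_0^{-1}D$ is bounded, and
\[
\beta_0^{-1}\tr(\Pi_\tau DZ_j)=\beta_0^{-1}\tr(\Pi_\tau^0D^0Z_j)+\tr(\Pi_\tau^0Z_1Z_j)+o(1).
\]
The row and column of $K^0$ with index $0$ vanish, and the same holds for each $K^0Q_k^0$. So $C_0$ commutes with $\Pi_\tau^0$ and $D^0$. It anticommutes with $Z_j$, and hence the first term on the right is zero. This leaves
\begin{equation}\label{eq:limit}
\beta_0^{-1}\tr(\Pi_\tau DZ_j)=\tr(\Pi_\tau^0Z_1Z_j)+o(1).
\end{equation}

The $\Pi_\tau^0$ are mutually orthogonal Hermitian projections, and $\Pi_\one^0$ belongs to the two largest eigenvalues of $L(g,0)$. It therefore tends to the projection $P$ onto the top eigenspace of $\sum_jZ_jZ_{j+1}$, which is spanned by the two states with all spins equal. On this space $Z_1Z_j=I$, and \eqref{eq:limit} gives (a). In the positive semidefinite order we have $Z_1M\le(n-2)I+2P$. For $\tau\ne\one$ we have $\tr(\Pi_\tau^0P)=o(1)$, so summing \eqref{eq:limit} over $j$ gives (b).
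\end{proof}

\section{Absence of resonances}\label{sec:main}

We now regard $H=H_{G,n}$ as a function of the complex parameters $g,h,\kappa$ and $\beta_v$. For $0<g<1$, let $\Sigma_g$ be the affine subspace on which $g$ is fixed and $h=\kappa=0$. On $\Sigma_g$ the rows do not interact. Writing $\varepsilon_{v,k}=\varepsilon_k(g,\beta_v)$, we see that the eigenvalues of $H$ there are
\begin{equation}\label{eq:labels}
\sum_{v\in V}\sum_{k=1}^n\sigma_{v,k}\,\varepsilon_{v,k},\qquad \sigma\in\Omega:=\{\pm1\}^{V\times\{1,\dots,n\}} .
\end{equation}
So the monodromy group at a regular point of $\Sigma_g$ is a group of permutations of $\Omega$.

For a coordinate $(v,k)$, we call the other coordinates in the row of $v$, together with all coordinates in the rows of the neighbours of $v$, its \emph{controls}. A \emph{controlled flip} of $(v,k)$ is a permutation of $\Omega$ which changes the sign of $\sigma_{v,k}$ when the controls take one prescribed list of values, and which fixes $\sigma$ otherwise.

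\begin{lemma}\label{lem:flip}
There is a $g\in(0,1)$ such that, for every $v\in V$, the monodromy group at some regular point of $\Sigma_g$ contains a controlled flip of $(v,1)$.
\end{lemma}

\begin{proof}
Let $g$ be small and outside the exceptional set of Lemma \ref{lem:distinct}. Consider a point $p_0\in\Sigma_g$ with $\beta_v=\beta_0(g)$ and with $\beta_u\in[2,3]$ for $u\ne v$. For $u\neq v$ take all $\varepsilon_{u,k}$ positive, and let $E_u(\sigma_u)$ be the Hermitian rank-one eigenprojection of $L(g,\beta_u)$ labelled by $\sigma_u\in\{\pm1\}^n$. For $a=(\tau,(\sigma_u)_{u\ne v})$, put
\[
\lambda_a=\sum_{k\ge2}\tau_k\varepsilon_{v,k}+\sum_{u\ne v}\sum_k\sigma_{u,k}\varepsilon_{u,k},\qquad
\Pi_a=\Pi_\tau\otimes\bigotimes_{u\ne v}E_u(\sigma_u).
\]

We may choose the $\beta_u$ so that the $\lambda_a$ are distinct. Indeed, if $a$ and $a'$ differ only in $\tau$, then $\lambda_a\neq\lambda_{a'}$ by Lemma \ref{lem:distinct}. If they differ in some $\sigma_{u,k}$, then $\lambda_a-\lambda_{a'}$ is an analytic function of the $\beta_u$ which is not identically zero, because by Lemma \ref{lem:signs} we can change the sign of $\varepsilon_{u,k}$ alone by continuation. By \eqref{eq:D}, the matrix
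\[
\Pi_a\,(H(p_0)-\lambda_aI)=\Pi_\tau D\otimes\bigotimes_{u\ne v}E_u(\sigma_u)
\]
is nilpotent. So $\lambda_a$ has algebraic multiplicity two and $\Pi_a$ is its spectral projection.

We compute the differentials in Lemma \ref{lem:split}. When $h=\kappa=0$ we have $\delta_a=4\varepsilon_{v,1}^2$. Thus the derivatives of $\delta_a$ with respect to $g$ and the boundary fields do not depend on $a$, and the derivative with respect to $\beta_v$ is non-zero. It follows that all $d\delta_a$ are non-zero, and that two of them are proportional exactly when their $h$- and $\kappa$-components are equal. Since $\tr(\Pi_\tau D)=0$, terms of $H$ which do not touch the row of $v$ contribute nothing, and
\begin{align}
\frac{\partial\delta_a}{\partial h}&=4\tr(\Pi_\tau DM),\label{eq:dh}\\
\frac{\partial\delta_a}{\partial\kappa}&=4\sum_{u\sim v}\sum_{j=1}^n\tr(\Pi_\tau DZ_j)\,\tr\bigl(E_u(\sigma_u)Z_j\bigr).\label{eq:dk}
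\end{align}

Let $b$ be the index with all signs $+1$, and suppose that $d\delta_a=d\delta_b$. By Lemma \ref{lem:limit}, the real part of $\beta_0^{-1}\tr(\Pi_\tau DM)$ tends to $2n$ if $\tau=\one$, and is at most $2(n-2)+o(1)$ otherwise. So for small $g$, equation \eqref{eq:dh} forces $\tau=\one$. Then \eqref{eq:dk} and Lemma \ref{lem:limit}(a) give
\[
\beta_0^{-1}\frac{\partial\delta_a}{\partial\kappa}=8\sum_{u\sim v}\tr\bigl(E_u(\sigma_u)M\bigr)+o(1).
\]
The largest eigenvalue of $L(0,\beta_u)$ is simple and at distance at least $2$ from the others, and its eigenvector is the state on which every $Z_j$ equals $1$. Let $E$ be the projection onto this state. Then $E_u(\one)=E+o(1)$, uniformly for $\beta_u\in[2,3]$. Since $M\le(n-2)I+2E$, the number $\tr(E_u(\sigma_u)M)$ tends to $n$ if $\sigma_u=\one$, and is at most $n-2+o(1)$ otherwise. So for small $g$ we must also have $\sigma_u=\one$ for every $u\sim v$.

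Conversely, if $\tau=\one$ and $\sigma_u=\one$ for every $u\sim v$, then \eqref{eq:dh} and \eqref{eq:dk} show that $d\delta_a=d\delta_b$.

Finally, move $\beta_v$ slightly away from $\beta_0$. This gives a regular point of $\Sigma_g$, at which the labels of the $a$-th pair of eigenvalues are obtained from $a$ by adding $\sigma_{v,1}=\pm1$. The permutation supplied by Lemma \ref{lem:split}(b) is the controlled flip of $(v,1)$ for which all prescribed values are $+1$. Since $V$ is finite, one value of $g$ serves for all $v$.
\end{proof}

\begin{theorem}\label{thm:monodromy}
If $G$ is connected, the monodromy group of $H_{G,n}$ is doubly transitive. If $G$ has one vertex, it is $S_{2^n}$.
\end{theorem}

\begin{proof}
Take $g$ as in Lemma \ref{lem:flip}. Fix a regular point of $\Sigma_g$ and let $\Gamma$ be the monodromy group there. At any regular point of $\Sigma_g$ the numbers $\varepsilon_{v,k}^2$ in each row are distinct and non-zero, by \eqref{eq:labels}. So along a path of such points the $\varepsilon_{v,k}$ continue analytically, and the labels change only by a signed permutation within each row.

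Vary one $\beta_v$ and fix the other parameters. Only finitely many values of $\beta_v$ fail to be regular, and the loops in Lemma \ref{lem:signs} can be moved slightly to avoid them. So $\Gamma$ contains all sign changes, and for each $v$ a group of signed permutations of the row of $v$ which is transitive on that row.

By (M1), we can transport the permutations of Lemma \ref{lem:flip} to our base point within $\Sigma_g$. Hence $\Gamma$ contains a controlled flip of some coordinate in each row. Conjugating by the elements just found, we see that $\Gamma$ contains every controlled flip of every coordinate.

If $G$ has one vertex, the controlled flips are the transpositions along the edges of the $n$-cube. The cube is connected, so they generate $S_{2^n}$.

In general, identify $\Omega$ with $\mathbb F_2^m$, where $m=n|V|$, so that the sign changes become the translations. Let $q$ be a coordinate and let $r$ be one of its controls. The product of all controlled flips of $q$ whose prescribed value at $r$ is $1\in\mathbb F_2$ is the transvection $t_{qr}$ which adds $x_r$ to $x_q$. For distinct $q,r,s$, the commutator of $t_{qr}$ and $t_{rs}$ is $t_{qs}$. As $G$ is connected, $\Gamma$ contains $t_{qr}$ for all $q\ne r$, and these generate $\mathrm{GL}(m,2)$. So $\Gamma$ contains the affine group of $\mathbb F_2^m$, which is doubly transitive.
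\end{proof}

\begin{proof}[Proof of Theorems \ref{main:chain} and \ref{main:graph}]
The discriminant of the characteristic polynomial is a polynomial in the parameters with integer coefficients, and it is non-zero because regular points exist. So at algebraically independent parameters the eigenvalues are distinct. By (M3) and Theorem \ref{thm:monodromy}, the Galois group is doubly transitive, and for the chain it is $S_{2^n}$. Now apply Lemma \ref{lem:trace}.
\end{proof}

\section{Examples}\label{sec:examples}

Almost every real triple is algebraically independent, and each such triple works in Theorem \ref{main:chain} for all lengths at once. For instance, by the Lindemann--Weierstrass theorem,
\[
H_n\bigl(e,\,e^{\sqrt2},\,e^{\sqrt3}\bigr)
\]
is non-resonant for every $n$.

Taking $n=1$ in Theorem \ref{main:graph} gives the quantum Ising model on an arbitrary connected graph, with a uniform coupling, a uniform transverse field and generic longitudinal fields. Taking $G$ to be a grid gives a box in $\mathbb Z^d$ on which the Hamiltonian is translation-invariant except for the fields on one face.

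Because our proof works with the Galois group, it also yields examples with rational entries.

\begin{corollary}
For each connected graph $G$ and each $n$, the rational parameter values for which $H_{G,n}$ is non-resonant are dense in the space of real parameters.
\end{corollary}

\begin{proof}
By Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}, a separable polynomial over $\Q(p_1,\dots,p_d)$ remains separable, with the same Galois group, on a set of rational specializations which is dense in $\R^d$. Apply Lemma \ref{lem:trace} with $F=\Q$.
\end{proof}

A single example also settles the question for any larger family.

\begin{corollary}\label{cor:generic}
Let $H$ be one of the Hamiltonians in Theorem \ref{main:chain} or \ref{main:graph}.
\begin{enumerate}[(a)]
\item In any real affine space of Hermitian matrices which contains $H$, almost every matrix is non-resonant. In particular, almost every Hamiltonian with one-qubit and nearest-neighbour terms on a connected graph is non-resonant.
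\item For any Hermitian matrix $B$ of the same order, $B+sH$ is non-resonant for all but countably many real $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a non-zero integer vector $\ell$ with sum zero, let
\[
\Phi_\ell(B)=\prod_{\pi\in S_N}\sum_j\ell_j\lambda_{\pi(j)}(B).
\]
This is symmetric in the eigenvalues, so it is a homogeneous polynomial in the entries of $B$. A Hermitian matrix is non-resonant exactly when none of these countably many polynomials vanishes at it. Since $\Phi_\ell(H)\ne0$, the zeros of $\Phi_\ell$ in the affine space have measure zero, which gives (a). The polynomial $s\mapsto\Phi_\ell(B+sH)$ has leading coefficient $\Phi_\ell(H)$, which gives (b).
\end{proof}

To see that the boundary field is needed, let $n\ge3$ be odd and let $\beta=0$. Then $H_n$ commutes with the reflection $J$ which exchanges qubits $j$ and $n+1-j$ for all $j$. No two neighbouring qubits are exchanged with each other, so each term of $JH_n$ has trace zero. As $\tr H_n=0$ as well, the eigenvalues sum to zero on each of the two eigenspaces of $J$. Let these have dimensions $N_+$ and $N_-$. Giving the coefficient $N_-$ to the eigenvalues on the first and $-N_+$ to those on the second produces a resonance, for all $g$ and $h$.

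\section{Circuit complexity}\label{sec:complexity}

The \emph{complexity} of a unitary matrix on $m\ge2$ qubits is the least $r\ge1$ such that it lies within $1/10$, in operator norm, of a product of $r$ two-qubit unitaries. These gates are arbitrary and may act on any pairs of the $m$ qubits.

Brown and Susskind \cite{BS} conjecture that, for a generic local Hamiltonian, the complexity of $U(t)$ grows linearly until it reaches an exponentially large plateau, where it stays apart from rare recurrences. Versions of this conjecture have been proved for random circuits \cite{HFKEY,OKHH}, and exponential complexity is known for non-local random Hamiltonians \cite{KOH}. We obtain an exponential lower bound at typical times for fixed local Hamiltonians. The counting argument is the usual one \cite{Susskind,KOH}; what is new is that its spectral hypothesis is now proved.

\begin{theorem}\label{thm:complexity}
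There is an absolute constant $c>0$ with the following property. Let $H$ be a non-resonant Hamiltonian on $m\ge2$ qubits, such as one in Theorem \ref{main:chain} or \ref{main:graph}. Then the set of times $t\ge0$ at which $U(t)$ has complexity at most $c\,2^m/m$ has upper density at most $2^{-2^m}$.
\end{theorem}

\begin{proof}
Let $N=2^m$ and $r=\lfloor cN/m\rfloor$, where $c\le1$. We may assume $r\ge1$. The group $\mathrm U(4)$ has a $1/(10r)$-net of size $O(r^{32})$. Replacing each gate by a nearby element of the net, we find a set $\mathcal W$ of at most $(O(m^2r^{32}))^r$ unitaries such that every unitary of complexity at most $r$ is within $1/5$ of one of them. Since $\log|\mathcal W|=O(rm)=O(cN)$, we can choose $c$ so that $|\mathcal W|\le2^{N/6}$.

If $U(t)$ and $U(t')$ are within $1/5$ of the same $W\in\mathcal W$, then $|e^{it\lambda_j}-e^{it'\lambda_j}|\le2/5$ for all $j$, and so
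\[
\bigl|e^{it(\lambda_j-\lambda_1)}-e^{it'(\lambda_j-\lambda_1)}\bigr|\le 4/5\qquad(2\le j\le N).
\]
For fixed $t'$, each inequality confines a phase to an arc covering at most a third of the circle. Since $H$ is non-resonant, the numbers $\lambda_j-\lambda_1$ are linearly independent over $\Q$. By the Kronecker--Weyl theorem these phases are jointly equidistributed, so the times belonging to $W$ have upper density at most $3^{-(N-1)}$. Finally, $2^{N/6}\,3^{-(N-1)}\le2^{-N}$ for $N\ge4$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that generic local Hamiltonians on qubits satisfy every no-resonance condition, and that for a chain three generic parameters are enough. When $\beta=0$ the characteristic polynomial of the chain splits into two factors, one for each eigenspace of the reflection. It is natural to ask whether both factors have symmetric Galois groups and whether every resonance comes from their traces. The same question arises for the momentum sectors of a translation-invariant ring.

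Our argument needs $h$ and $\kappa$ to be free parameters. It does not cover the isotropic box, where $\kappa=1$, and it does not identify any rational triple $(g,h,\beta)$ which works for every $n$. It would be interesting to know whether, for fixed non-zero rational $g$ and $h$, a single transcendental $\beta$ always suffices.

Lastly, our results are qualitative. Lower bounds on $|\sum_j\ell_j\lambda_j|$ for vectors $\ell$ of bounded order would show how long the averages in Section \ref{sec:complexity} take to converge. We prove no such bounds, and we do not address the linear growth in the conjecture of Brown and Susskind.

\end{document}
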